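\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of two-site localisation in the BTM]{A short proof of two-site localisation in the \\ Bouchaud trap model with slowly varying traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muirhead's theorem that the Bouchaud trap model on the integers with slowly varying traps localises on two explicit sites, with explicit weights. One identity for a piecewise linear function bounds the time spent at a deep trap, and averaging the Chapman--Kolmogorov inequality turns this into a bound at a fixed time. The proof is self-contained. It needs no reversibility, equilibrium measure, coupling, strong Markov property or functional limit theorem.
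\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Bouchaud trap model}
Let $\sigma=\{\sigma_z\}_{z\in\mathbb Z}$, the \emph{trapping landscape}, be a family of i.i.d.\ random variables in $(0,\infty)$, with law $\mathbf P$ and expectation $\mathbf E$. Given $\sigma$, the Bouchaud trap model (BTM) is the Markov chain $\{X_s\}_{s\ge0}$ that jumps from $z$ to each of $z-1$ and $z+1$ at rate $1/(2\sigma_z)$. We write $P_\sigma$ for its law when $X_0=0$. The model goes back to Bouchaud's work on ageing \cite{Bou} and is surveyed in \cite{BC}.

We assume only that the traps are \emph{slowly varying}: the function $L(u):=1/\mathbf P(\sigma_0>u)$ is finite and
\begin{equation}\label{eq:sv}
\lim_{u\to\infty}\frac{L(uv)}{L(u)}=1\qquad\text{for every }v>0.
\end{equation}

\subsection{Localisation in the BTM}
Bertin and Bouchaud \cite{BB} and Monthus \cite{Mon} predicted that, for very heavy tails, the law of $X_t$ concentrates on two traps, with weights determined by their distances from the origin. Muirhead \cite{Mui} proved this under \eqref{eq:sv}. His proof shows in turn that the walk reaches a deep trap, that it stays nearby, and that a coupled periodic chain is likely to be at that trap. It uses an invariance principle for local times, monotone convergence to equilibrium, and a joint functional limit theorem for sums and maxima.

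The simplest form of this argument that we know is due to Croydon and Muirhead. In \cite[Propositions 2.1--2.3]{CM1}, written for the half-line, they replace the invariance principle by explicit hitting-time bounds and treat the last stage by reversibility. In \cite[Lemma 2.3]{CM2} they obtain a lower bound on $P_\sigma(X_t=y)$ for an arbitrary landscape on $\mathbb Z$. That lemma, stated for a window symmetric about the origin, has the same form as our Proposition \ref{prop:key} and is its closest precursor. Its proof retains the three stages. It combines the gambler's ruin formula, upper and lower bounds on exit times, the strong Markov property, a comparison with a reflected chain, and the monotone convergence of that chain to equilibrium.

Here all of these are replaced by the single identity \eqref{eq:id} and the two-line Lemma \ref{lem:avg}. The identity is Dynkin's formula for the Green function of an interval. The diagonal case of the lemma goes back to Blackwell and Freedman \cite{BF}. Our contribution is the observation that these two facts suffice. The passage from occupation times to fixed times also arises in metastability, where for one-point wells it is made in \cite{LLM} through the stationary measure. For the landscape we need only geometric distributions and one truncated mean; estimates of the latter kind are also used in \cite[Proposition 3.1]{CM1}.

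\subsection{The results}
For $t>0$ set
\[
\ell_t:=\min\{s\ge0: sL(s)\ge t\}\qquad\text{and}\qquad r_t:=L(\ell_t).
\]
The minimum exists by right-continuity, and both quantities tend to infinity with $t$. Call a site $z$ \emph{deep} if $\sigma_z>\ell_t$, and \emph{shallow} otherwise. Let
\[
Z_t^{(1)}:=\min\{z\ge1: z\text{ is deep}\},\qquad Z_t^{(2)}:=\max\{z\le0: z\text{ is deep}\},\qquad \Gamma_t:=\{Z_t^{(1)},Z_t^{(2)}\}.
\]
The origin is deep with probability $1/r_t\to0$, so it does not matter to which half-line, if either, it is assigned. We prove the following statements, which are the three theorems and two corollaries of \cite{Mui}.

\begin{theorem}[Two-site localisation]\label{thm:1}
As $t\to\infty$, $P_\sigma(X_t\in\Gamma_t)\to1$ in $\mathbf P$-probability.
\end{theorem}

\begin{theorem}[Weights of the two sites]\label{thm:2}
For $i=1,2$, put $p_t^{(i)}:=1-|Z_t^{(i)}|/(|Z_t^{(1)}|+|Z_t^{(2)}|)$. As $t\to\infty$,
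\[
P_\sigma(X_t=Z_t^{(i)})-p_t^{(i)}\to0\quad\text{in $\mathbf P$-probability.}
\]
\end{theorem}

\begin{theorem}[Positions of the two sites]\label{thm:3}
As $t\to\infty$, $r_t^{-1}(Z_t^{(1)},-Z_t^{(2)})$ converges in law to a pair $(\mathcal E_1,\mathcal E_2)$ of independent exponential variables of mean one.
\end{theorem}

\begin{corollary}[Single-time limits]\label{cor}
Let $\mathcal U:=\mathcal E_2/(\mathcal E_1+\mathcal E_2)$, which is uniform on $[0,1]$. As $t\to\infty$, in $\mathbf P$-law,
\[
\big(P_\sigma(X_t=Z_t^{(i)})\big)_{i=1,2}\Rightarrow(\mathcal U,1-\mathcal U)
\quad\text{and}\quad
P_\sigma(X_t/r_t\in\cdot\,)\Rightarrow\mathcal U\delta_{\mathcal E_1}+(1-\mathcal U)\delta_{-\mathcal E_2},
\]
where probability measures on $\mathbb R$ carry the weak topology.
\end{corollary}

\subsection{Outline of the proof}
Take $y\in\Gamma_t$, and kill the walk at the nearest deep site on either side of $y$. There are three steps.
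\begin{enumerate}
\item We bound from below the expected fraction of $[0,t]$ that the killed walk spends at $y$.
\item We deduce the same bound at time $t$, with twice the error.
\item The main terms for the two choices of $y$ add up to one, so the lower bounds determine the law of $X_t$.
\end{enumerate}
Section \ref{sec:two} carries out these steps in a fixed landscape. Section \ref{sec:three} shows that the error tends to zero in probability, and proves Theorem \ref{thm:3} along the way.

\section{The BTM in a fixed trapping landscape}\label{sec:two}

Let $z_{-1}<z_0\le0<z_1<z_2$ be the four consecutive deep sites around the origin, so that $z_1=Z_t^{(1)}$ and $z_0=Z_t^{(2)}$. They exist almost surely. Define
\[
d_t:=z_2-z_{-1},\qquad w_t:=\min_{j=0,1,2}(z_j-z_{j-1}),\qquad m_t:=\min_{z\in\Gamma_t}\sigma_z,\qquad S_t:=\sum_{\substack{z_{-1}<z<z_2\\ z\notin\Gamma_t}}\sigma_z .
\]
The property of the landscape that we need, proved in Section \ref{sec:three}, is that as $t\to\infty$,
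\begin{equation}\label{eq:eta}
\eta_t:=\frac{t}{m_tw_t}+\frac{d_tS_t}{t}\to0\quad\text{in $\mathbf P$-probability.}
\end{equation}

\subsection{A preliminary property of Markov chains}
Let $q_s(x,y)$ be the transition probabilities of a continuous-time Markov chain on a finite set, possibly with killing. Write $\bar q_t(x,y):=t^{-1}\int_0^tq_s(x,y)\,ds$.

\begin{lemma}[From averages to fixed times; see \cite{BF} for $x=y$]\label{lem:avg}
For all states $x,y$ and all $t>0$,
\[
q_t(x,y)\ge\bar q_t(x,y)+\bar q_t(y,y)-1.
\]
\end{lemma}

\begin{proof}
The Chapman--Kolmogorov equation and the inequality $uv\ge u+v-1$ on $[0,1]^2$ give
\[
q_t(x,y)\ge q_s(x,y)\,q_{t-s}(y,y)\ge q_s(x,y)+q_{t-s}(y,y)-1.
\]
Now average over $s\in[0,t]$.
\end{proof}

\subsection{Proving localisation}
Fix integers $a,b$ such that $I:=\{a+1,\dots,b-1\}$ is non-empty. From now on $q_s=e^{sQ}$ is the transition matrix of the BTM killed on leaving $I$. Thus $Q$ is the finite matrix given by
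\[
Qf(x)=\frac{f(x+1)-2f(x)+f(x-1)}{2\sigma_x},\qquad x\in I,\quad\text{with } f(a)=f(b)=0.
\]

\noindent\textbf{Step 1: Time averages.}
For $y\in I$, define a tent function on $[a,b]$ and a constant by
\[
\phi_y(x):=\min\Big\{\frac{x-a}{y-a},\frac{b-x}{b-y}\Big\},\qquad g_y:=\frac{2\sigma_y(y-a)(b-y)}{b-a}.
\]
Then $0\le\phi_y\le1=\phi_y(y)$, and
\begin{equation}\label{eq:g}
\sigma_y\min\{y-a,b-y\}\le g_y\le\tfrac12\sigma_y(b-a).
\end{equation}
The tent vanishes at $a$ and $b$ and is linear on each side of $y$. Its second difference at $y$ is $-\frac1{y-a}-\frac1{b-y}$. Hence $Q\phi_y=-g_y^{-1}\mathbf 1_{\{y\}}$. Integrating $\frac{d}{ds}e^{sQ}\phi_y=e^{sQ}Q\phi_y$, we obtain
\begin{equation}\label{eq:id}
\sum_{z\in I}q_s(x,z)\phi_y(z)+\frac1{g_y}\int_0^sq_u(x,y)\,du=\phi_y(x)\qquad\text{for all }x,y\in I,\ s\ge0.
\end{equation}

We use \eqref{eq:id} twice. First, dropping the sum and taking $s=t>0$ gives $\bar q_t(x,y)\le g_y/t$ for all $x,y\in I$. Second, bounding $\phi_y(z)$ and $q_u(x,y)$ by one gives $\sum_{z\in I}q_s(x,z)\ge\phi_y(x)-s/g_y$. Average the second inequality over $s\in[0,t]$, and apply the first to each term with $z\ne y$. The result is
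\begin{equation}\label{eq:mean}
\bar q_t(x,y)\ge\phi_y(x)-\varepsilon,\qquad\text{where }\ \varepsilon:=\frac{t}{2g_y}+\frac1t\sum_{z\in I\setminus\{y\}}g_z .
\end{equation}

\medskip
\noindent\textbf{Step 2: A fixed time.}

\begin{proposition}[Lower bound at one site]\label{prop:key}
For every landscape, every $t>0$, and all integers $a<y<b$ with $a\le0\le b$,
\[
P_\sigma(X_t=y)\ge\phi_y(0)-\frac{t}{\sigma_y\min\{y-a,b-y\}}-\frac{b-a}{t}\sum_{z\in I\setminus\{y\}}\sigma_z .
\]
\end{proposition}

\begin{proof}
If $0\in\{a,b\}$ then $\phi_y(0)=0$ and there is nothing to prove. Otherwise, Lemma \ref{lem:avg} and \eqref{eq:mean} give
\[
P_\sigma(X_t=y)\ge q_t(0,y)\ge(\phi_y(0)-\varepsilon)+(1-\varepsilon)-1=\phi_y(0)-2\varepsilon .
\]
Bound $2\varepsilon$ using \eqref{eq:g}.
\end{proof}

\noindent\textbf{Step 3: Two sites.}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}, given \eqref{eq:eta}]
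Apply Proposition \ref{prop:key} with $(a,y,b)=(z_0,z_1,z_2)$ and with $(a,y,b)=(z_{-1},z_0,z_1)$. The respective values of $\phi_y(0)$ are
\[
\frac{-z_0}{z_1-z_0}=p_t^{(1)}\qquad\text{and}\qquad\frac{z_1}{z_1-z_0}=p_t^{(2)},
\]
and in both cases the error is at most $\eta_t$. So $P_\sigma(X_t=Z_t^{(i)})\ge p_t^{(i)}-\eta_t$ for $i=1,2$. These two probabilities have sum at most one, while $p_t^{(1)}+p_t^{(2)}=1$. Therefore
\[
P_\sigma(X_t\in\Gamma_t)\ge1-2\eta_t\qquad\text{and}\qquad\big|P_\sigma(X_t=Z_t^{(i)})-p_t^{(i)}\big|\le\eta_t .\qedhere
\]
\end{proof}

\begin{remark}
Although the proof does not use this, $\phi_y(x)$ is the probability of reaching $y$ from $x$ before being killed, and $g_y$ is the expected time then spent at $y$. So \eqref{eq:eta} says that each site of $\Gamma_t$ holds the walk for much longer than $t$, and that the nearby shallow sites together hold it for much less than $t$.
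\end{remark}

\section{The trapping landscape}\label{sec:three}

It remains to prove \eqref{eq:eta}, Theorem \ref{thm:3} and Corollary \ref{cor}.

\subsection{Truncated means of slowly varying random variables}
The next lemma is a special case of Karamata's theorem (see \cite{BGT}). We include a direct proof.

\begin{lemma}[Truncated mean]\label{lem:kar}
Let $M(u):=\mathbf E[\sigma_0\mathbf 1_{\{\sigma_0\le u\}}]$. Then $k(u):=L(u)M(u)/u\to0$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,\frac12)$. By \eqref{eq:sv} there is $u_0>0$ such that $L(u)\le(1+\delta)L(u/2)$ for $u\ge u_0$. Multiplying
\[
M(u)\le M(u/2)+u\Big(\frac1{L(u/2)}-\frac1{L(u)}\Big)
\]
by $L(u)/u$ gives $k(u)\le\frac34k(u/2)+\delta$ for $u\ge u_0$. Since $k\le L(u_0)$ on $(0,u_0]$, iteration yields $\limsup_{u\to\infty}k(u)\le4\delta$.
\end{proof}

\subsection{The error term vanishes}

\begin{proof}[Proof of Theorem \ref{thm:3} and of \eqref{eq:eta}]
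Take $t$ large enough that $r_t>1$.

\emph{Positions.} Sites are deep independently with probability $1/r_t$. Hence $z_1$, $1-z_0$, $z_2-z_1$ and $z_0-z_{-1}$ are independent geometric variables on $\{1,2,\dots\}$ with mean $r_t$. Since $(1-1/r_t)^{\lfloor xr_t\rfloor}\to e^{-x}$ for $x\ge0$, after division by $r_t$ they converge in law to independent exponential variables of mean one. This proves Theorem \ref{thm:3}. It also shows that $d_t/r_t$ and $r_t/w_t$ converge in law to finite random variables.

\emph{Depths.} Given the set of deep sites, each $\sigma_z$ has the law of $\sigma_0$ conditioned on $\{\sigma_0>\ell_t\}$ if $z$ is deep, and on $\{\sigma_0\le\ell_t\}$ if $z$ is shallow. So for every $K>1$, by \eqref{eq:sv},
\[
\mathbf P(m_t\le K\ell_t)\le2\Big(1-\frac{L(\ell_t)}{L(K\ell_t)}\Big)\to0 .
\]
The sum $S_t$ runs over shallow sites, whose expected number is $4(r_t-1)$. So, by Lemma \ref{lem:kar},
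\[
\mathbf E\Big[\frac{S_t}{\ell_t}\Big]=\frac{4(r_t-1)}{\ell_t}\cdot\frac{M(\ell_t)}{1-1/r_t}=4k(\ell_t)\to0 .
\]
Thus $\ell_t/m_t$ and $S_t/\ell_t$ both tend to zero in probability.

\emph{Conclusion.} The definition of $\ell_t$ gives $\frac12\ell_tL(\ell_t/2)<t\le\ell_tr_t$. By \eqref{eq:sv}, it follows that $t\le\ell_tr_t\le3t$ for large $t$. Hence
\[
\eta_t\le\frac{r_t}{w_t}\cdot\frac{\ell_t}{m_t}+3\,\frac{d_t}{r_t}\cdot\frac{S_t}{\ell_t}\to0\quad\text{in $\mathbf P$-probability.}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Step 3, the law of $X_t$ under $P_\sigma$ is within total variation distance $2\eta_t$ of $\sum_{i=1,2}p_t^{(i)}\delta_{Z_t^{(i)}}$. Both limits now follow from \eqref{eq:eta}, Theorem \ref{thm:3} and the continuous mapping theorem.
\end{proof}

\end{document}
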